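\documentclass{amsart}
\usepackage{amssymb}
\newcommand\CC{\mathbb C}
\newcommand\RR{\mathbb R}
\newcommand\ZZ{\mathbb Z}
\newcommand\pa{\partial}
\newcommand\GR{\mathcal G}
\newcommand\CI{\mathcal C^\infty}
\newcommand\CIc{\mathcal C_c^\infty}
\newcommand\HH{\operatorname{HH}}
\newcommand\cohom{\operatorname{H}}
\newcommand\gr{\operatorname{gr}}
\newcommand\vol{\mathrm{vol}}
\newcommand\sgn{\operatorname{sgn}}
\newcommand\alge{\mathcal A}
\newcommand\maB{\mathcal B}
\newcommand\maE{\mathcal E}
\newcommand\maF{\mathcal F}
\newcommand\maH{\mathcal H}
\newcommand\maL{\mathcal L}
\newcommand\potimes{\mathbin{\widehat{\otimes}}}
\newcommand\ii{\sqrt{-1}\,}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[A Koszul complex for families]
{A Koszul complex for the homology of families of complete symbols}
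\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Benameur and Nistor on the
Hochschild homology of families of Laurent complete symbols on
manifolds with corners. Locally on the cosphere bundle, we replace the
Hochschild complex by the Koszul complex of the coordinates and the
partial derivatives. Contraction with vector fields on the base then
gives the global isomorphism. The proof needs no spectral sequence,
Poisson homology, or K\"unneth formula in Hochschild homology, and it
does not assume the case of a single manifold.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Hochschild homology organizes the residue trace and its higher
analogues on an algebra of complete symbols. For a closed manifold, it
was determined by Wodzicki (see \cite{WodzickiL}) and by Brylinski and
Getzler \cite{BG}. Manifolds with boundary were treated in \cite{MN},
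and manifolds with corners in \cite{BN1}. See \cite{BN3,LM} for
foliations and fibered cusps.

This paper concerns the case of families, which is due to Benameur and
Nistor \cite{BN2}. Let $\pi:M\to B$ be a fibration whose fibers are
$p$-dimensional manifolds with corners. Let $\GR$ be a groupoid over
$M$ whose Lie algebroid agrees with the vertical tangent bundle up to
poles at the faces. The Laurent complete symbols on $\GR$, with
coefficients in a $\ZZ/2\ZZ$-graded bundle $E$, form an algebra
$\alge_\maL(M|B;E)$. The main result of \cite{BN2} is
\begin{equation}\label{eq.main}
  \HH_m(\alge_\maL(M|B;E))\simeq
  \bigoplus_{k+h=m}\Omega_c^h(B,\maF^{2p-k}),
\end{equation}
where $\maF^*$ is the local system formed by the compactly supported
Laurent cohomology of the fibers of $S^*_{vert}(M)\times S^1\to B$.

The proof in \cite{BN2}, the only one known to us, goes through the
spectral sequence of the order filtration. The $E^2$-term is
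identified with a Poisson homology, using the
Hochschild--Kostant--Rosenberg computation of \cite{BN1}, and then
with de Rham cohomology, using a second spectral sequence.
Degeneration is obtained by changing the groupoid to a locally trivial
one and combining a K\"unneth formula with the theorem of \cite{BN1}
for one fiber. A separate theorem deals with convergence.

We prove \eqref{eq.main} in the same generality (Theorem
\ref{theorem.main}), replacing these steps by two observations. First,
the local symbol algebra contains the coordinates and the vertical
partial derivatives, and their commutators are scalars. Their Koszul
complex computes Hochschild homology, and its leading part is visibly
a de Rham complex. Second, vector fields on $B$ lift to derivations of
the algebra. Contracting a cycle with $h$ of them produces the
$h$-form in \eqref{eq.main}, so the isomorphism can be written down.

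The tools are classical. The Koszul complex is that of the Weyl
algebra; see \cite{KS,WodzickiD} for related local computations, and
\cite{Connes} for Koszul resolutions of smooth functions. Lemma
\ref{lemma.excision} is a case of Wodzicki's excision
\cite{WodzickiE}, and the filtration $G_j$ is Deligne's d\'ecalage
\cite{Deligne}. Our map $\sigma$ is the
Hochschild--Kostant--Rosenberg map followed by Brylinski's symplectic
star \cite{Brylinski}, and the use of homogeneity comes from
\cite{BG}. Contractions with derivations go back to Rinehart
\cite{Rinehart} and were applied to symbols in \cite{MN}. What we add
is a form of the Koszul argument that respects the bounds on orders
and poles, and the use of contractions to split off the base.

Section \ref{Sec.ACS} fixes the setting and recalls the symbol
calculus. In Section \ref{Sec.Koszul} we construct the Koszul
resolution, and in Section \ref{Sec.Hochschild} we prove the theorem.
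Section \ref{Sec.Examples} contains an example and two remarks on the
earlier proof. Statements in \cite{BN2} are numbered as in its arXiv
version.

\section{Algebras of complete symbols\label{Sec.ACS}}

Throughout, $M$ is a $\sigma$-compact manifold with corners, $B$ is a
$q$-dimensional manifold without boundary, and $\pi:M\to B$ is a
locally trivial fibration with fibers of dimension $p\ge1$. Locally,
let $\beta$ denote the product of the boundary coordinates. A function
or form on the interior is \emph{Laurent}, of \emph{pole order} at
most $n$, if its product with $\beta^n$ is smooth up to the boundary.
The Laurent functions on $M$ form a ring $\mathcal O(M)$.

Let $\GR$ be a differentiable groupoid with units $M$, in the sense of
\cite{LN,NWX}, and let $A$ be its Lie algebroid. The anchor $\varrho$
takes sections of $A$ to vector fields tangent to the faces. We make
the two assumptions of \cite{BN2}:
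\begin{itemize}
\item[(A1)] the domain and range of each arrow lie in the same fiber
of $\pi$;
\item[(A2)] $\varrho:A\to T_{vert}M$ has an inverse with Laurent
coefficients.
\end{itemize}
For a $\ZZ/2\ZZ$-graded bundle $E$ of positive rank, set
\[
  \alge_\maL(M|B;E)=\mathcal O(M)\,
  \bigl(\Psi^\infty(\GR;E)/\Psi^{-\infty}(\GR;E)\bigr),
\]
the operators being classical, of integer order, and compactly
supported. We write $\alge$ for this algebra when $E$ is the trivial
line bundle.

We use the standard symbol calculus \cite{LN,NWX} in the following
form. Let $S=(A^*\smallsetminus0)/\RR_+^*$. An exponential map
identifies $\alge$ with the space of formal series $\sum_{k\le n}a_k$,
where $a_k$ is homogeneous of degree $k$ on $A^*\smallsetminus0$. All
the $a_k$ are supported in one compact subset of $S$, and their pole
orders have a common bound. The product is the pointwise product plus
a series of bidifferential operators. The $l$th of these lowers the
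homogeneity by $l\ge1$ and is built from smooth vector fields tangent
to the faces. A change of exponential map alters a symbol by lower
order terms of the same kind. Thus symbols can be restricted to open
subsets of $S$, and the symbols with compact support in an open set
$V\subset S$ form an ideal $\alge(V)$.

Fixing bounds for the order, the pole order, and the support defines a
Fr\'echet subspace, which we call a \emph{piece}. As in \cite{BN2},
$\potimes$ denotes the union of the completed projective tensor
products of the pieces. The Hochschild complex of an algebra $\maE$ of
symbols with coefficients in an ideal $J$ is
\[
  \maH_m(\maE,J)=J\potimes\maE^{\potimes m},\qquad
  \maH(\maE)=\maH(\maE,\maE),
\]
with the usual differential $b$, including the Koszul sign in the
graded case. A chain is a series $\sum c_{k_0\dots k_m}$ of
multihomogeneous functions, with common bounds on the $k_i$, the pole
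orders, and the supports. Its \emph{order} is the largest
$k_0+\dots+k_m$ that occurs, and $F_k$ denotes the chains of order at
most $k$. A linear map is \emph{admissible} if it sends each piece
continuously into a piece and does not raise the order. Composites and
tensor products of admissible maps are admissible.

We first dispose of the bundle $E$.

\begin{lemma}\label{lemma.Morita}
$\HH_*(\alge_\maL(M|B;E))\simeq\HH_*(\alge)$.
\end{lemma}

\begin{proof}
This is the usual Morita argument \cite[\S1.2]{Loday}. Let
$\maE=\alge_\maL(M|B;E\oplus\CC)$, and let $e$ be the projection onto
either summand. We show that $\maH(e\maE e)\subset\maH(\maE)$ is a
quasi-isomorphism. Given a compact set $L\subset M$, choose finitely
many pairs of compactly supported bundle maps
$\alpha_\nu=\alpha_\nu e$ and $\gamma_\nu=e\gamma_\nu$, of equal
parity, with $\sum\alpha_\nu\gamma_\nu=1$ near $L$. Let $s$ send
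$a_0\otimes\dots\otimes a_m$ to
\[
  \sum_{i,\nu_0,\dots,\nu_i}(-1)^i\,
  a_0\alpha_{\nu_0}\otimes\gamma_{\nu_0}a_1\alpha_{\nu_1}\otimes\dots
  \otimes\gamma_{\nu_{i-1}}a_i\alpha_{\nu_i}\otimes\gamma_{\nu_i}
  \otimes a_{i+1}\otimes\dots\otimes a_m .
\]
On chains supported over $L$ we have $bs+sb=1-\mathrm{tr}$, where the
generalized trace $\mathrm{tr}$ takes values in $\maH(e\maE e)$. With
$e\alpha_\nu$ and $\gamma_\nu e$ in place of $\alpha_\nu$ and
$\gamma_\nu$, the same formula is a homotopy from $1$ to $\mathrm{tr}$
within $\maH(e\maE e)$. Every chain is supported over some $L$, so the
result follows.
\end{proof}

We now pass to local coordinates $z=(x,y)$ on $M$, ranging over a
small product $W$ of intervals. Here $y_1,\dots,y_q$ are coordinates
on $B$, and the boundary coordinates are among $x_1,\dots,x_p$. Choose
a frame $X_1,\dots,X_p$ of $A$ over $W$, and regard $X_j$ as the
vector field $\sum_i\varrho_{ij}\pa_{x_i}$. Let $\xi_j$ be the
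corresponding linear functions on $A^*$, and put $\tau=\xi_1$ and
$\theta_j=\xi_j/\tau$ for $j\ge2$. We call the open set
$U=\{\tau>0\}\subset S|_W$ a \emph{box}. Boxes cover $S$.

Let $\maB$ be the algebra of all symbols
$\sum_{k\le n}a_k(z,\theta)\tau^k$ on $U$ with bounded pole order and
no condition on supports. It is unital. By (A2), it contains
$D_i=-\ii\pa_{x_i}$, whose principal symbol we denote by $\zeta_i$.

Let $\phi_v$ be the time one flow of $X_v=\sum v_jX_j$. With the
exponential map given by the frame, a symbol $a$ acts on functions on
the interior by
\begin{equation}\label{eq.Op}
  a\psi(z)=(2\pi)^{-p}\iint e^{-\ii v\cdot\xi}\,a(z,\xi)\,
  \psi(\phi_vz)\,dv\,d\xi ,
\end{equation}
with $v$ cut off near $0$. By (A2), this is a family of classical
operators on the fibers of $\pi$, defined modulo regularizing
operators, and it determines $a$. Identities between symbols may
therefore be checked in the ordinary calculus over the interior.

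Inserting a factor $v_j$ in \eqref{eq.Op} amounts to applying
$-\ii\pa_{\xi_j}$ to $a$. In this way the commutative ring
$\CI(W)[[v]]$ acts on $\maB$, with each $v_j$ lowering the order by
one. We write this action with a dot, and let smooth functions of
$(z,v)$ act through their Taylor series. For a function $f(z)$,
Equation \eqref{eq.Op} gives
\begin{equation}\label{eq.mult}
  fa=f\cdot a,\qquad af=(f\circ\phi_v)\cdot a .
\end{equation}
We call $a(z,\xi)$ the \emph{left symbol}. Replacing $a(z,\xi)$ by
$a(\phi_vz,\xi)$ in \eqref{eq.Op} amounts to applying the invertible
operator $\exp X_v$. This gives a second description of $\maB$, by
\emph{right symbols}, in which right multiplication by $f$ is
pointwise.

\begin{lemma}\label{lemma.der}
Let $\tilde Y$ be a smooth vector field on $M$ that projects to a
vector field on $B$. Then $a\mapsto[\tilde Y,a]$ is an admissible
derivation of $\alge$ and of $\maB$, and it preserves supports.
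\end{lemma}

\begin{proof}
The commutator is a derivation of the algebra of families over the
interior, so it is enough to examine it in a box. There $\tilde Y$ is
the sum of a vertical field and of fields $g(y)\pa_{y_l}$. The
vertical field is an element of $\maB$ of order one, and $g(y)$ is
central. Differentiating \eqref{eq.Op} gives
\[
  [\pa_{y_l},a]=\frac{\pa a}{\pa y_l}+\sum_i(c_i\cdot a)\,\pa_{x_i},
  \qquad c_i=\pa_{y_l}(x_i\circ\phi_v).
\]
Since $c_i$ vanishes at $v=0$ and $\pa_{x_i}\in\maB$, this is
admissible in $a$.
\end{proof}

\section{A Koszul resolution\label{Sec.Koszul}}

Fix a box $U$, and let $w$ run over the elements $x_i$, $y_l$, $D_i$
of $\maB$. Their commutators are scalars, so the operators
\[
  u_w(a\otimes a')=aw\otimes a'-a\otimes wa'
\]
on $\maB\potimes\maB$ commute. Let $\Lambda$ be the exterior algebra
on generators $e_w$, where $e_w$ is given the order of $w$. Let
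$P=(\maB\potimes\maB)\otimes\Lambda$ be the Koszul complex of the
$u_w$, with differential $\pa$. It is a complex of free
$\maB$-bimodules, augmented by the multiplication map to $\maB$.

\begin{lemma}\label{lemma.Koszul}
The complex $P\to\maB\to0$ has an admissible contraction.
\end{lemma}

\begin{proof}
We use two elementary devices. First, suppose that $s$ is admissible,
that $\pa s+s\pa=1+N$, and that the Neumann series of $N$ converges to
an admissible map. Since $N$ commutes with $\pa$, the map
$s(1+N)^{-1}$ is then an admissible contraction.

Second, let $t$ be a variable of the first factor and $t'$ the same
variable of the second. Put
\[
  R_tc=c|_{t=t'},\qquad \Delta_tc=(c-R_tc)/(t-t').
\]
Then $(t-t')\Delta_t=1-R_t$ and $\Delta_t(t-t')=1$. So $\Delta_t$
contracts the Koszul complex of $t-t'$ onto the functions independent
of $t$. Operators attached to different variables commute. Applying
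them one variable after another contracts the Koszul complex of
several such differences onto the functions on the diagonal.

\emph{Step 1: the variables $z$.} Use right symbols in the first
factor and left symbols in the second. The operators $u_x$ and $u_y$
are then multiplication by the components of $z-z'$. The corresponding
$R_t$ and $\Delta_t$ are admissible by Hadamard's lemma; they at most
double the pole order. Let $Q$ be the space of restrictions to $z=z'$.
It consists of series
\[
  c=\sum c_{kl}(z,\theta,\theta')\,\tau^k\tau'^{\,l}.
\]
The $u_{D_i}$ descend to $Q$, and we obtain a chain map
$P\to Q\otimes\Lambda(e_D)$. Its cone is a finite double complex whose
rows have admissible contractions. The first device applies with a
nilpotent $N$, so this map is an admissible homotopy equivalence. It
remains to contract $Q\otimes\Lambda(e_D)\to\maB\to0$.

\emph{Step 2: the variables $\xi$.} For $n\ge0$, let $Q_n$ consist of
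the series with pole order at most $n$ and with $k,\,l,\,k+l\le n$.
Let $\maB_n$ consist of the symbols with order and pole order at most
$n$. These spaces are cofinal among the pieces.

By (A2), the elements $f_j=\sum_i\varrho_{ij}e_{D_i}$ form another set
of generators over the Laurent functions of $z$. By the Leibniz rule,
$\pa$ takes the Chevalley--Eilenberg form in these generators. That
is, $\pa(c\,f_{j_1}\cdots f_{j_r})$ is a signed sum of terms of two
kinds. In the first, one $f_j$ is deleted and $c$ is replaced by
$u_{-\ii X_j}(c)$. In the second, two generators are replaced by the
bracket of the corresponding fields $-\ii X_j$. The brackets are
\emph{smooth} combinations of the $f_j$, because the $X_j$ are a frame
of a Lie algebroid. The symbol calculus now gives
\[
  \pa=\pa_0+\pa_1 .
\]
Here $\pa_0$ is the Koszul differential of the functions
$\xi_j-\xi_j'$, augmented by restriction to $\xi=\xi'$, and $\pa_1$
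lowers the order. Moreover, $\pa_1$ preserves the spaces
$Q_n\otimes\Lambda(f)$ and $\maB_n$. Indeed, on $Q\otimes\Lambda(f)$
it raises neither the exponent of $\tau$ nor that of $\tau'$, and the
augmentation adds the two exponents. It does not raise the pole order,
since an element of $Q$ lifts to a series with poles in only one
factor, and all derivatives involved are tangent to the faces.

Replace $f_j$ by $f_j-\theta_jf_1$ for $j\ge2$. Then $\pa_0$ becomes
the Koszul differential of $\tau-\tau'$ and the
$\tau'(\theta_j-\theta_j')$. The second device gives a contraction $s$
of $\pa_0$, built from $R_\tau$, $\Delta_\tau$, $R_{\theta_j}$, and
$\tau'^{-1}\Delta_{\theta_j}$. It does not raise the order. All these
operators preserve $Q_n$. For $\Delta_\tau$ this follows from
\[
  \Delta_\tau(\tau^k\tau'^{\,l})=
  \pm\sum_{\min(k,0)\le i<\max(k,0)}\tau^i\,\tau'^{\,k+l-1-i},
\]
and for the others it is clear. Thus $\pa s+s\pa=1+N$, where
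$N=\pa_1s+s\pa_1$ lowers the order and preserves each
$Q_n\otimes\Lambda(f)$ and each $\maB_n$. On these spaces the Neumann
series converges, since each coefficient receives only finitely many
terms. The first device completes the proof.
\end{proof}

Now let $V\subset U$ be open and let $J=\alge(V)$. This is an ideal in
both $\alge$ and $\maB$.

\begin{lemma}\label{lemma.excision}
For $\maE=\alge$ or $\maB$, the inclusion
$\maH(J)\subset\maH(\maE,J)$ is a quasi-isomorphism on each $F_k$.
\end{lemma}

\begin{proof}
Let $c\in F_k\maH_m(\maE,J)$ satisfy $bc\in\maH(J)$, with $m\ge1$.
Choose $\chi\in J$ of order zero and equal to $1$ near the support of
the zeroth factor of $c$, and put $s=\chi\otimes{}$. On chains with
this support,
\[
  (1-bs-sb)(a_0\otimes\dots\otimes a_m)=
  (-1)^m(a_m\chi\otimes a_0-\chi\otimes a_ma_0)
  \otimes a_1\otimes\dots\otimes a_{m-1}.
\]
If the first $i\le m$ factors on the left lie in $J$, then the first
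$i+1$ factors on the right do. Also $sbc\in\maH(J)$. After $m$ such
steps, each with a new $\chi$, we find that $c$ is a boundary in
$F_k\maH(\maE,J)/F_k\maH(J)$. In degree zero this quotient vanishes.
\end{proof}

Let $K=J\otimes\Lambda$, with the differential
\[
  \pa(a\,e_{w_1}\cdots e_{w_m})=\sum_r(-1)^{r-1}[a,w_r]\,
  e_{w_1}\cdots\widehat{e_{w_r}}\cdots e_{w_m}.
\]
Let $\overline\maH_m(\maB,J)=J\potimes(\maB/\CC)^{\potimes m}$ be the
normalized Hochschild complex, and put
\[
  \varepsilon(a\,e_{w_1}\cdots e_{w_m})=\sum_{\nu\in\mathfrak S_m}
  \sgn(\nu)\,a\otimes w_{\nu(1)}\otimes\dots\otimes w_{\nu(m)} .
\]

\begin{proposition}\label{prop.local}
The maps
\[
  K\xrightarrow{\ \varepsilon\ }\overline\maH(\maB,J)
  \longleftarrow\maH(\alge,J),
\]
the second given by restriction to $U$, are quasi-isomorphisms on each
$F_k$.
\end{proposition}

\begin{proof}
Since the $[w,w']$ are scalars, antisymmetrization is a chain map from
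$P$ to the normalized bar resolution of $\maB$. The unnormalized bar
resolution also maps to the normalized one. All three are free
bimodule resolutions with admissible contractions, by Lemma
\ref{lemma.Koszul} in the case of $P$. The usual comparison of free
resolutions constructs inverses and homotopies from these
contractions, in finitely many steps in each degree. Hence both maps
are admissible homotopy equivalences of bimodule complexes. Tensoring
with the bimodule $J$ shows that $\varepsilon$ and
$\maH(\maB,J)\to\overline\maH(\maB,J)$ are admissible homotopy
equivalences. Finally, $\maH(\alge,J)\to\maH(\maB,J)$ is the identity
on $\maH(J)$, so Lemma \ref{lemma.excision} applies.
\end{proof}

\section{Hochschild homology of families\label{Sec.Hochschild}}

We shall compare Hochschild chains with \emph{vertical} forms on
$A^*\smallsetminus0$, that is, with forms along the fibers of the
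projection to $B$. For an open set $V\subset S$, let $\Omega_j(V)$ be
the complex of vertical Laurent forms that are homogeneous of degree
$j$ and have compact support in $V$. Its differential is $d_{vert}$,
and we place the $(2p-m)$-forms in homological degree $m$. Interior
product with the Euler vector field, divided by $j$, shows that
\begin{equation}\label{eq.Euler}
  \Omega_j(V)\ \text{ is acyclic for } j\ne0 .
\end{equation}

The corresponding filtration on a complex $(C,b)$ filtered by order is
\[
  G_jC_m=\{c\in F_{m-p+j}C_m\;:\;bc\in F_{m-p+j-1}C_{m-1}\},
  \qquad \gr_jC=G_jC/G_{j-1}C.
\]
The $G_jC$ are increasing subcomplexes with union $C$. For $k=m-p+j$,
the group $\cohom_m(G_jC)$ is the image of $\cohom_m(F_kC)$ in
$\cohom_m(F_{k+1}C)$. The maps of Proposition \ref{prop.local} are
therefore quasi-isomorphisms on each $G_j$, and hence on each $\gr_j$.

Let $\vol=\prod dx_i\wedge d\zeta_i$ be the vertical Liouville form.
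For a homogeneous function $f$, let
\[
  H_f=\ii\sum_i\bigl(\pa_{\zeta_i}f\;\pa_{x_i}
  -\pa_{x_i}f\;\pa_{\zeta_i}\bigr),
\]
with derivatives taken in the coordinates $(x,\zeta)$. Thus $H_f(a)$
is the principal symbol of $[a,f]$. Both $\vol$ and $H_f$ are
independent of the coordinates. By (A2), $\vol$ is Laurent, and so is
$H_f$ when $f$ is.

We begin with the local computation. Let $V$ lie in a box, and let
$K'\subset K$ be the subcomplex involving only the generators $e_x$
and $e_D$. The differential of $K$ lowers the order by one, so
$G_jK_m=F_{m-p+j}K_m$. Since the $y_l$ are central, we have a direct
sum of complexes
\begin{equation}\label{eq.split}
  G_jK=\bigoplus_{h=0}^q\Lambda^h(e_y)\otimes G_{j+h}K' .
\end{equation}

\begin{lemma}\label{lemma.deRham}
{\rm(i)} The map
$a\,e_{w_1}\cdots e_{w_m}\mapsto
a\,\iota(H_{w_1})\cdots\iota(H_{w_m})\vol$,
applied to leading terms, is an isomorphism of complexes
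$\gr_jK'\simeq\Omega_j(V)$.

{\rm(ii)} The complex $G_jK'$ is acyclic for $j<0$.
\end{lemma}

\begin{proof}
(i) We have $H_{x_i}=-\ii\pa_{\zeta_i}$ and $H_{D_i}=\ii\pa_{x_i}$. By
(A2), these form a basis of the vertical Laurent vector fields.
Contraction with $H_w$ changes the homogeneity by the order of $w$
minus one, and $\vol$ has degree $p$. So the map is a bijection onto
the forms of degree $j$. The fields $H_w$ have constant coefficients,
so Cartan's formula gives
\[
  d_{vert}\bigl(a\,\iota(H_{w_1})\cdots\iota(H_{w_m})\vol\bigr)=
  \sum_r(-1)^{r-1}H_{w_r}(a)\,
  \iota(H_{w_1})\cdots\widehat{\iota(H_{w_r})}\cdots
  \iota(H_{w_m})\vol .
\]
This is the leading part of $\pa$.

(ii) Filter $G_jK'$ by the number of generators $e_D$. This filtration
is finite. Its quotients are sums of shifted copies of the Koszul
complex
\[
  L_r=F_{r-p+j}J\otimes\Lambda^r(e_x)
\]
of the operators $a\mapsto[a,x_i]$, so it is enough to show that $L$
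is acyclic. By \eqref{eq.mult}, these operators are the components of
$x\circ\phi_v-x$. A flow commutes with its generator, so
$\frac{d}{dt}(x\circ\phi_{tv})=X_v(x\circ\phi_{tv})$. Integrating, we
obtain
\[
  x\circ\phi_v-x=\Gamma\varrho\,v,\qquad
  \Gamma=\int_0^1\frac{\pa(x\circ\phi_{tv})}{\pa x}\,dt=1+O(v).
\]
The matrix $\Gamma$ is invertible over $\CI(W)[[v]]$, and $\varrho$ is
invertible over the Laurent functions. The entries of these matrices
and of their inverses act on $J$ by commuting operators that do not
raise the order. The exterior powers of $\Gamma\varrho$ therefore
identify $L$ with the Koszul complex of the operators
$v_i=-\ii\pa_{\xi_i}$.

This last complex is the de Rham complex in the variables $\xi$, with
$L_r$ corresponding to $(p-r)$-forms. Its elements are series of
homogeneous forms of degrees $l\le j<0$. Apply to the term of degree
$l$ the interior product with the Euler field, divided by $l$. This
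preserves supports and pole orders, and it contracts the complex.
\end{proof}

We next define the global maps. For any open set $V\subset S$, write
$\maH(V)=\maH(\alge,\alge(V))$, so that $\maH(S)=\maH(\alge)$. On
$F_{m-p}\maH_m(V)$, put
\[
  \sigma(a_0\otimes\dots\otimes a_m)=\frac1{m!}\,
  a_0\,\iota(H_{a_1})\cdots\iota(H_{a_m})\vol\ \in\Omega_0(V),
\]
where only the terms of total order $m-p$ are retained. By the Leibniz
rule, $\sigma$ vanishes on $b(F_{m-p}\maH_{m+1}(V))$. It also vanishes
on chains of lower order, and in particular on $G_{-1}$.

The central algebra $\CI(B)$ acts on chains through the zeroth factor.
We write $\otimes_B$ for the tensor product over it. The module
$\Omega^h(B)$ is finitely generated and projective. Hence
$\Omega^h(B)\otimes_B{}$ is exact, and the elements of
$\Omega^h(B)\otimes_BN$ are the alternating $\CI(B)$-multilinear maps
from $h$ vector fields to $N$.

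Fix a $\CI(B)$-linear lift $Y\mapsto\tilde Y$ of vector fields from
$B$ to $M$. Using Lemma \ref{lemma.der}, define
\[
  I_Y(a_0\otimes\dots\otimes a_m)=
  a_0[\tilde Y,a_1]\otimes a_2\otimes\dots\otimes a_m .
\]
This is $\CI(B)$-linear in $Y$ and in the chain, and it anticommutes
with $b$. It does not raise the order and lowers the degree by one, so
it maps $G_j$ to $G_{j+1}$. Define
$I^h:\maH(V)\to\Omega^h(B)\otimes_B\maH(V)$ by
\[
  (I^hc)(Y_1,\dots,Y_h)=\frac1{h!}\sum_{\nu\in\mathfrak S_h}
  \sgn(\nu)\,I_{Y_{\nu(h)}}\cdots I_{Y_{\nu(1)}}c .
\]
We obtain, for each $h\ge0$, a map of degree $-h$,
\[
  \sigma_h=\sigma I^h:\gr_{-h}\maH(V)\longrightarrow
  \Omega^h(B)\otimes_B\Omega_0(V).
\]

\begin{proposition}\label{prop.global}
For every open set $V\subset S$, we have $\sigma b=d_{vert}\sigma$ on
$G_0\maH(V)$. Moreover:
\begin{itemize}
\item[(a)] $\gr_j\maH(V)$ is acyclic for $j>0$;
\item[(b)] $\sigma_h$, which is a chain map up to sign, is a
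quasi-isomorphism for $h\ge0$;
\item[(c)] $G_{-q-1}\maH(V)$ is acyclic.
\end{itemize}
\end{proposition}

\begin{proof}
Suppose first that $V$ lies in a box. The formulas for $\sigma$ and
$I_Y$ also make sense on $\overline\maH(\maB,J)$ and are compatible
with restriction, so we may work in that complex. The map
$\sigma\varepsilon$ is the isomorphism of Lemma \ref{lemma.deRham}(i)
on $\gr_0K'$. It kills every term containing an $e_y$, since
$H_{y_l}=0$. In particular, it is a chain map on $G_0K$.

Let $c\in G_0\overline\maH_m(\maB,J)$ and $k=m-p$. By Proposition
\ref{prop.local}, $\varepsilon$ is a quasi-isomorphism on
$F_k/F_{k-1}$. Hence $c=\varepsilon\kappa+bc'+c''$, with
$\kappa,c'\in F_k$ and $c''\in F_{k-1}$. Since $\sigma$ kills $bc'$,
$c''$, and $bc''$, we get
\[
  \sigma bc=\sigma\varepsilon\pa\kappa
  =d_{vert}\sigma\varepsilon\kappa=d_{vert}\sigma c .
\]

By Proposition \ref{prop.local}, statements (a)--(c) may be checked on
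$K$. Statement (c) follows from \eqref{eq.split} and Lemma
\ref{lemma.deRham}(ii). By \eqref{eq.split} and Lemma
\ref{lemma.deRham}(i),
\[
  \gr_jK\simeq\bigoplus_{i=0}^q\Lambda^i(e_y)\otimes\Omega_{j+i}(V).
\]
By \eqref{eq.Euler}, every summand with $i\ne-j$ is acyclic. This
proves (a). For (b), note that
\[
  I_Y\varepsilon(a\,e_{w_1}\cdots e_{w_m})=\sum_r(-1)^{r-1}
  \varepsilon\bigl(a[\tilde Y,w_r]\,
  e_{w_1}\cdots\widehat{e_{w_r}}\cdots e_{w_m}\bigr),
\]
and that $[\tilde Y,y_l]=dy_l(Y)$. On the summand with $i=h$ of
$\gr_{-h}K$, a term survives $\sigma$ only if the $h$ contractions
remove all $h$ generators $e_y$. On this summand $\sigma_h\varepsilon$
is therefore the isomorphism that replaces each $e_{y_l}$ by $dy_l$.
This proves (b).

We pass to general $V$ by the Mayer--Vietoris argument. If
$\chi\in\alge$ has order zero, left multiplication by $\chi$ in the
zeroth factor preserves $G_j$. Indeed, its commutator with $b$ sends
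$a_0\otimes\dots\otimes a_m$ to
$\pm[a_m,\chi]a_0\otimes a_1\otimes\dots\otimes a_{m-1}$, and so
lowers the order. Writing $c=\chi c+(1-\chi)c$ for a suitable cutoff
$\chi$, we see that
\[
  0\to G_j\maH(V'\cap V'')\to G_j\maH(V')\oplus G_j\maH(V'')
  \to G_j\maH(V'\cup V'')\to0
\]
is exact. The same then holds for $\gr_j$, and it clearly holds for
$\Omega^h(B)\otimes_B\Omega_0$. Induction on the number of boxes
needed to cover $V$, together with the five lemma, proves the
proposition whenever this number is finite. All supports are compact,
so the general case follows by taking a direct limit.
\end{proof}

It remains to identify the homology of $\Omega_0(S)$. Let $\maF^k$ be
the local system on $B$ whose fiber at a point is the $k$th cohomology
of the compactly supported Laurent forms on the corresponding fiber of
$S^*_{vert}(M)\times S^1\to B$. It is a local system because, by
Cartan's formula, isotopic diffeomorphisms act in the same way on this
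cohomology. If it has infinite rank, smooth sections are understood to
take values locally in a finite dimensional subspace.

\begin{lemma}\label{lemma.vertical}
$\cohom_k(\Omega_0(S))\simeq\CIc(B,\maF^{2p-k})$ as $\CI(B)$-modules.
\end{lemma}

\begin{proof}
Choose a metric on $A$. A form of homogeneity zero is uniquely
$\alpha+d_{vert}\log|\xi|\wedge\alpha'$, where $\alpha$ and $\alpha'$
are vertical Laurent forms on $S$. This accounts for the factor $S^1$.
The bundles $A$ and $T_{vert}M$ are isomorphic over the interior,
hence over $M$, because the inclusion of the interior is a homotopy
equivalence. Thus $S\simeq S^*_{vert}(M)$ over $M$.

We must still show that the vertical cohomology of $S\to B$ is the
space of sections of the fiberwise cohomology. By a partition of unity
on $B$, we may assume that $S=B\times Z$. The claim is then that the
inclusion of $\CIc(B)\otimes\Omega_{c,\maL}(Z)$ into the complex of
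compactly supported vertical Laurent forms is a quasi-isomorphism.
Both complexes consist of the compactly supported sections of a
bounded complex of fine sheaves on $Z$, so we may check this on
stalks. Taylor expansion and integration write a Laurent function of a
boundary variable $t$ as $\pa_tg+c/t$, linearly and smoothly in all
other variables. For an interior variable, integration alone suffices.
Treating one variable at a time, we find that both stalks have
cohomology $\CIc(B)\otimes\Lambda(dt_1/t_1,\dots,dt_r/t_r)$, where the
$t_i$ are the boundary coordinates at the point.
\end{proof}

We can now prove the theorem of Benameur and Nistor
\cite[Theorem 6]{BN2}.

\begin{theorem}\label{theorem.main}
Let $\GR$ satisfy {\rm(A1)} and {\rm(A2)}, and let $E$ be a
$\ZZ/2\ZZ$-graded vector bundle of positive rank. Then
\[
  \HH_m(\alge_\maL(M|B;E))\simeq
  \bigoplus_{k+h=m}\Omega_c^h(B,\maF^{2p-k}).
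\]
\end{theorem}

\begin{proof}
By Lemma \ref{lemma.Morita}, we need only consider $\alge$. Write
$G_j=G_j\maH(\alge)$. Proposition \ref{prop.global}(a) gives
$\cohom_*(G_0)=\HH_*(\alge)$, so $\sigma$ is defined on
$\HH_*(\alge)$. Composing it with the map induced by $I^h$, and using
Lemma \ref{lemma.vertical}, we obtain
\[
  \Phi_h:\HH_m(\alge)\longrightarrow
  \Omega^h(B)\otimes_B\cohom_{m-h}(\Omega_0(S))
  =\Omega_c^h(B,\maF^{2p-m+h})=:T_m^h .
\]
On classes represented in $G_{-h}$, the map $\Phi_h$ is induced by
$\sigma_h$. In particular, it vanishes on classes represented in
$G_{-h-1}$.

We show by descending induction on $h$ that
\[
  (\Phi_h,\dots,\Phi_q):\cohom_m(G_{-h})\longrightarrow
  T_m^h\oplus\dots\oplus T_m^q
\]
is bijective for all $m$. For $h=q+1$ both sides vanish, by
Proposition \ref{prop.global}(c). Assume the statement for $h+1$. That
bijection factors through $\cohom_m(G_{-h-1})\to\cohom_m(G_{-h})$,
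which is therefore injective for all $m$. The long exact sequence of
the pair thus breaks into short exact sequences
\[
  0\to\cohom_m(G_{-h-1})\to\cohom_m(G_{-h})\to
  \cohom_m(G_{-h}/G_{-h-1})\to0 .
\]
Our map takes the left term bijectively to
$T_m^{h+1}\oplus\dots\oplus T_m^q$, by the inductive hypothesis. It
induces a bijection from the right term to $T_m^h$, by Proposition
\ref{prop.global}(b). Hence it is bijective. The case $h=0$ is the
theorem.
\end{proof}

\section{An example and remarks\label{Sec.Examples}}

Suppose that $M$ has no boundary, that the fibers of $\pi$ are
connected, and that $p\ge2$. Then $\maF^{2p}$ is the constant system
$\CC$, and Theorem \ref{theorem.main} gives
$\HH_0(\alge)\simeq\CIc(B)$. Every class has a representative $a$ of
order $-p$, and $\Phi_0(a)$ is the class of $a_{-p}\vol$. Up to a
constant, the isomorphism is therefore the fiberwise residue.

When $B$ is a point, the theorem recovers the computation of
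$\HH_*(\alge)$ in \cite{BN1}. It thereby also identifies the fibers of
$\maF^{k}$ with the groups $\HH_{2p-k}$ of the algebras on the fibers
of $\pi$, which is the other description of $\maF^k$ used in
\cite{BN2}.

\begin{remark}
Part (c) of Proposition \ref{prop.global} is not a formal consequence
of part (b), because $\maH(\alge)$ is not complete for the order
filtration. For example, the series $\sum_{k\ge0}\beta^{-k}\tau^{-k}$
and $\sum_{k\ge0}\tau^k\otimes\tau^{-2k}$, cut off to a box at the
boundary, violate the common bounds. The convergence criterion
\cite[Theorem 1]{BN2} takes completeness as its starting point. In our
proof, the infinite series in Lemmas \ref{lemma.Koszul} and
\ref{lemma.deRham} stay within one piece. If one prefers to complete
$\maH(\alge)$, the answer is the same. The quotient by $G_{-q-1}$ is
unchanged, and the completion of $G_{-q-1}$ is acyclic, because (b)
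shows that $\gr_j$ is acyclic for all $j<-q$.
\end{remark}

\begin{remark}
We have not used the assertion \cite[Theorem 4]{BN2} that the algebra
is independent of $\GR$. With bounded pole orders, different groupoids
can give different subalgebras of the symbols over the interior. Near
the boundary point of $M=[0,\infty)$, the symbol
$\sum_{k\ge0}(x^2D)^{-k}$ belongs to the algebra defined by the frame
$x^2\pa_x$. For the frame $x\pa_x$, its term of order $-k$ has a pole
of order $k$. This is why we keep the given groupoid throughout.
\end{remark}

\end{document}
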